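\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rb}{\mathbf{b}}
\newcommand{\rc}{\mathbf{c}}
\newcommand{\ry}{\mathbf{y}}
\newcommand{\rM}{\mathbf{M}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rv}[1]{\llbracket #1 \rrbracket}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\begin{document}

\title{On the stability of randomised theories}
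\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{randomisation; stability; continuous logic; spreadable arrays}

\begin{abstract}
  Nous donnons une preuve courte du théorème de Ben Yaacov selon lequel
  l'aléatoirisation préserve la stabilité des formules et des théories
  continues. Elle part directement de la propriété de l'ordre, et repose
  sur un appariement et un calcul de variance.

  \bigskip \noindent
  We give a short proof of Ben Yaacov's theorem that randomisation
  preserves the stability of continuous formulae and theories.
  It works directly with the order property, and rests on a matching
  and one variance computation.
\end{abstract}

\maketitle

\section*{Introduction}

The randomisation of a theory $T$ is the theory $T^R$ of random elements of models of $T$.
It was introduced for classical theories by Keisler \cite{Keisler}, recast in continuous logic by Ben Yaacov and Keisler \cite{BK}, and extended to continuous theories by Ben Yaacov \cite{BY}.
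In the continuous formalism it respects stability:
\emph{if a formula $\varphi(x,y)$ is stable in $T$ then its expectation $E\rv{\varphi}$ is stable in $T^R$, and the stability of $T$ implies that of $T^R$.}
For classical $T$ this is \cite[Theorem~5.14]{BK}.
For an arbitrary continuous theory, complete or not, it is the principal preservation theorem of \cite{BY}, and it is the subject of this note.

Several proofs are known.
The one in \cite[Section~4.2]{BY} constructs definitions for types, using continuous Shelah ranks, the interpolation of semi-continuous functions and conditional expectations.
Ibarlucía \cite{Ibarlucia} treats the $\aleph_0$-categorical case by a translation into Banach space theory.
Ben Yaacov and Ibarlucía \cite{BI} prove a generalisation in affine logic: they develop mean-definability of types, show that direct integrals preserve stability, and reduce to extremal models.
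They also ask for a more direct argument.
Anderson and Benedikt \cite{AB} obtain a quantitative counterpart through online learning and the sequential fat-shattering dimension.
Khanaki and Pourmahdian \cite{KP} give a proof for classical theories, using sequential Rademacher mean width and quantifier elimination for $T^R$.
For the special case of Morley products of local Keisler measures there is also an argument from the VC theorem, see \cite{KP} and d'Elbée and Gannon \cite{DG}.

Stability is defined as the absence of infinite ladders (half-graphs).
Each of the general proofs above exchanges this definition for another characterisation, and the exchange is itself a substantial theorem.
We show that no exchange is needed: from a ladder in the mean one can read off long ladders at individual sample points.
View the values $\varphi(\ra_i,\rb_j)$ along an indiscernible sequence as a random matrix, and separate $n+1$ large blocks of rows by $n$ columns.
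Two consecutive blocks have nearly the same statistics on all the columns except the one between them.
Their rows can therefore be matched so that, with few exceptions, only the entry in that column changes.
Following the matchings we see a row whose entries change one at a time, from left to right, and this is a ladder.

The variance computation which compares the blocks is the familiar one behind the theorems of de Finetti and Ryll-Nardzewski (see \cite[Chapter~1]{Kallenberg}), whose relevance to stability appears in Hrushovski \cite[Section~2]{Hrushovski}.
Changing one coordinate at a time is also an old device, but we have not seen the two combined in this way.
The argument preserves $\varepsilon$-stability for each $\varepsilon$ separately, and gives a direct proof of the affine statement as well.
On the other hand, it yields neither the bounds of \cite{AB} nor the results of \cite{BI} on stability within a single structure.

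Section~\ref{sec:Arrays} contains the matching argument, and involves no logic.
Section~\ref{sec:Randomisation} recalls what the models of $T^R$ are, which is all we assume from \cite{BY}, and proves the two general properties we need of them: that formulae are evaluated point-wise, and quantifier elimination.
The theorem is deduced in Section~\ref{sec:Stability}.

\section{Ladders in random arrays}
\label{sec:Arrays}

\begin{dfn}
  Let $f\colon A \times B \to [0,1]$ and $\varepsilon > 0$.
  An \emph{$\varepsilon$-ladder} for $f$ is a finite or infinite sequence of pairs $(a_t,b_t) \in A \times B$ such that $|f(a_t,b_s) - f(a_s,b_t)| \geq \varepsilon$ whenever $s < t$.
\end{dfn}

\begin{dfn}
  A \emph{random array} is a family $X = (X_{i,j})_{i,j \in \bQ}$ of $[0,1]$-valued random variables on a probability space $(\Omega,\mu)$.
  Its \emph{samples} are the functions $(i,j) \mapsto X_{i,j}(\omega)$, for $\omega \in \Omega$.
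  It is \emph{spreadable} if for each $\ell$, the joint law of $(X_{i_s,i_t})_{s,t < \ell}$ is the same for all $i_0 < \dots < i_{\ell-1}$.
\end{dfn}

\begin{prp}
  \label{prp:Array}
  Let $X$ be a spreadable random array, $\varepsilon > 0$ and $k \in \bN$.
  If no sample of $X$ has an $\varepsilon$-ladder of length $k$, then $|E X_{1,0} - E X_{0,1}| \leq \varepsilon$.
\end{prp}
\begin{proof}
  Since $1-X$ satisfies the same hypotheses, it suffices to bound $\eta = E X_{1,0} - E X_{0,1}$ from above.
  Fix $\delta > 0$ and positive integers $n,m$, and let $V = \delta\bZ \cap [0,1]$.
  For $i \in \bQ$ let $w_i \in V^n$ be the random row $(X_{i,1},\dots,X_{i,n})$ with its entries rounded down to $V$, and let $h_i \in [0,1]$ be the average of the entries of $w_i$.
  For $0 \leq t \leq n$ choose a set $I_t$ of $m$ rationals in the open interval $(t,t+1)$.
  At a given $\omega$, call $(i_0,\dots,i_n) \in I_0 \times \dots \times I_n$ a \emph{path} if for each $1 \leq t \leq n$, the rows $w_{i_{t-1}}$ and $w_{i_t}$ agree outside coordinate $t$.

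  \smallskip
  \emph{Along a path, $h$ increases little.}
  Given a path, let $p = w_{i_0}$ and $q = w_{i_n}$.
  Coordinate $t$ can change only at step $t$, so
  \[
    w_{i_t} = (q_1,\dots,q_t,p_{t+1},\dots,p_n).
  \]
  Let $u,v \in V$ satisfy $v - u \geq \varepsilon + \delta$.
  If $s < t$ and $(p_s,q_s) = (p_t,q_t) = (u,v)$, then $X_{i_t,s} - X_{i_s,t} \geq v - (u+\delta) \geq \varepsilon$.
  Thus the pairs $(i_t,t)$ for which $(p_t,q_t) = (u,v)$ form an $\varepsilon$-ladder, and there are fewer than $k$ of them.
  Hence $q_t - p_t < \varepsilon + \delta$ for all but at most $k|V|^2$ values of $t$, and
  \begin{equation}
    \label{eq:Path}
    h_{i_n} - h_{i_0} \leq \gamma, \qquad \text{where } \gamma = \varepsilon + \delta + k|V|^2/n.
  \end{equation}

  \smallskip
  \emph{Most rows lie on disjoint paths.}
  Fix $1 \leq t \leq n$ and $c \in V^{n-1}$.
  Let $A_i$ be the event that deleting coordinate $t$ from $w_i$ leaves $c$, and let
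  \[
    Y_{t,c} = \sum_{i \in I_t} \bone_{A_i} - \sum_{i \in I_{t-1}} \bone_{A_i}.
  \]
  These events involve only the columns in $\{1,\dots,n\} \setminus \{t\}$, none of which lies in the interval $(t-1,t+1) \supseteq I_{t-1} \cup I_t$.
  By spreadability, $\alpha = \mu(A_i)$ and $\beta = \mu(A_i \cap A_{i'})$ are the same for all distinct $i,i' \in I_{t-1} \cup I_t$.
  Therefore
  \[
    E Y_{t,c}^2 = 2m\alpha + 2m(m-1)\beta - 2m^2\beta = 2m(\alpha - \beta) \leq 2m,
  \]
  and $D = \sum_{t,c} |Y_{t,c}|$ satisfies $ED \leq n|V|^{n-1}\sqrt{2m}$.

  Now fix $\omega$.
  For each $t$, pair off as many members of $I_{t-1}$ as possible with members of $I_t$ whose rows agree with theirs outside coordinate $t$.
  This leaves out at most $\sum_c |Y_{t,c}|$ members of $I_{t-1}$, and we complete the pairing arbitrarily to a bijection $I_{t-1} \to I_t$.
  Following these bijections partitions $I_0 \cup \dots \cup I_n$ into $m$ sequences $(i_0,\dots,i_n)$, at most $D$ of which fail to be paths.

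  \smallskip
  \emph{Conclusion.}
  Sum $h_{i_n} - h_{i_0}$ over these sequences, using \eqref{eq:Path} for the paths and the bound $1$ for the others.
  We obtain, at every $\omega$,
  \[
    \sum_{i \in I_n} h_i - \sum_{i \in I_0} h_i \leq m\gamma + D.
  \]
  The bijections no longer appear here, and both sides are measurable.
  The members of $I_n$ come after all of $1,\dots,n$, and those of $I_0$ come before them, so the left hand side has expectation at least $m(\eta - \delta)$.
  Thus
  \[
    \eta \leq \varepsilon + 2\delta + k|V|^2/n + n|V|^{n-1}\sqrt{2/m}.
  \]
  Let $m \to \infty$, then $n \to \infty$, and then $\delta \to 0$.
\end{proof}

\section{Randomised structures}
\label{sec:Randomisation}

We use continuous logic as in \cite{BU}, with $[0,1]$-valued formulae and arbitrary continuous connectives.
Let $T$ be any theory, in a signature $\cL$ of any size.
We write as if $\cL$ had one sort, only to lighten the notation.

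\subsection{Models and their fibres}

The signature $\cL^R$ has a main sort $\rM$, carrying the function symbols of $\cL$, and an auxiliary sort $\cA$, carrying $0,\neg,\frac12,\dotminus$.
Each $n$-ary predicate symbol $P$ of $\cL$, the distance included, becomes a function symbol $\rv{P}\colon \rM^n \to \cA$.
The models of $T^R$ are the (metrically complete) $\cL^R$-structures satisfying the following conditions.
\begin{itemize}
\item[(R0)] $\cA = L^1(\mu,[0,1])$ for an atomless probability space $(\Omega,\mu)$, with the point-wise operations and the $L^1$ distance.
\item[(R1)] Each instance of the pseudo-metric axioms, and of the uniform continuity conditions prescribed by $\cL$, holds almost everywhere when every $P$ is read as $\rv{P}$.
\item[(R2)] $d(\ra,\rb) = E\rv{d(\ra,\rb)}$.
\item[(R3)] $\inf_\rc \bigl( \int_A \rv{d(\ra,\rc)} + \int_{\Omega \setminus A} \rv{d(\rb,\rc)} \bigr) = 0$ for all $\ra,\rb$ and every event $A$.
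\item[(R4)] $\rv{\varphi} = 0$ for every sentence $\varphi \in T$.
\end{itemize}
Here $\rv{\varphi(\bar\ra)} \in \cA$ is defined by induction on $\varphi$: connectives act point-wise, and quantifiers are suprema and infima in the complete lattice $\cA$.
These conditions are expressed by first order axioms in \cite[Sections~2 and~3]{BY}, and we take them as the definition of $T^R$.

The rest of this subsection is routine and follows ideas of \cite[Section~3]{BY}.
We use the Gelfand representation of $L^\infty$ (see \cite[Section~III.1]{Takesaki}).

\begin{fct}
  Without changing the structure $L^1(\mu,[0,1])$, one may assume that $\Omega$ is compact Hausdorff, that $\mu$ is a Borel measure of full support, and that every bounded measurable function agrees almost everywhere with a continuous one.
\end{fct}

Members of $\cA$ are from now on continuous functions, so a closed condition on finitely many of them which holds almost everywhere holds everywhere.
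By (R1), for each $\omega \in \Omega$ the set $\rM$, with its functions and the predicates $\bar\ra \mapsto \rv{P(\bar\ra)}(\omega)$, is an $\cL$-pre-structure.
Its completion is the \emph{fibre} $\cM_\omega$.

In order to treat both sorts at once, adjoin to every $\cL$-structure the compact sort $[0,1]$, with its usual distance and a predicate $\mathrm{id}$ for the identity function.
This yields a signature $\cL_+$ and a theory $T_+$.
We let $U \in \cA$ name the element $U(\omega)$ in the new sort of $\cM_\omega$, and put $\rv{\mathrm{id}(U)} = U$ and $\rv{d(U,U')} = |U-U'|$.
Then (R2) and (R3) hold in $\cA$ too, and the same induction defines $\rv{\theta(\bar\rc)}$ for every $\cL_+$-formula $\theta$ and every tuple $\bar\rc$ from the two sorts.

\begin{lem}
  \label{lem:Fibres}
  The following hold in every model of $T^R$.
  \begin{enumerate}
  \item Given a countable partition of $\Omega$ into events $A_n$, and elements $\rb_n$ of one sort, there is $\rb$ such that $\rv{d(\rb,\rb_n)} = 0$ almost everywhere on $A_n$, for each $n$.
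  \item For every $\cL_+$-formula $\theta$, tuple $\bar\rc$ and $\omega \in \Omega$, we have $\rv{\theta(\bar\rc)}(\omega) = \theta^{\cM_\omega}(\bar\rc)$.
    In particular, every fibre is a model of $T_+$.
  \item For every $\cL_+$-formula $\theta(\bar x,y)$, tuple $\bar\rc$ and $\varepsilon > 0$, there is $\rb$ such that $\rv{\theta(\bar\rc,\rb)} \geq \rv{\sup_y \theta(\bar\rc,y)} - \varepsilon$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For (i), let $\rho(\rb) = \sum_n \int_{A_n} \rv{d(\rb,\rb_n)}$.
  Finitely many applications of (R3) make $\rho$ as small as we wish.
  Since $d(\rb,\rb') \leq \rho(\rb) + \rho(\rb')$, a minimising sequence is Cauchy, and $\rho$ vanishes at its limit.

  We prove (ii) by induction, obtaining (iii) on the way.
  Atomic formulae and connectives are clear, and $\inf$ reduces to $\sup$.
  Assume (ii) for $\theta(\bar x,y)$, and let $S = \rv{\sup_y \theta(\bar\rc,y)}$.
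  A lattice supremum in $L^1$ is almost everywhere the point-wise supremum of a countable sub-family.
  So there are a partition $(A_n)$ and elements $\rb_n$ with $\rv{\theta(\bar\rc,\rb_n)} \geq S - \varepsilon$ almost everywhere on $A_n$.
  Take $\rb$ as in (i).
  By the induction hypothesis $\rv{\theta(\bar\rc,\rb)} \geq S - \varepsilon$ almost everywhere, hence everywhere, which is (iii).
  Since also $\rv{\theta(\bar\rc,\rb')} \leq S$ everywhere for all $\rb'$, and $\varepsilon$ is arbitrary, $S(\omega)$ is the supremum computed in $\cM_\omega$.
\end{proof}

By (iii), the distance from $U \in \cA$ to $\rv{\sup_y \theta}$ is $\sup_\ry E(\rv{\theta} \dotminus U) + \inf_\ry E(U \dotminus \rv{\theta})$.
Also, every connective is a uniform limit of terms in $\neg,\frac12,\dotminus$.
By induction, each $\rv{\theta}$ is a definable function of $T^R$, and each $E\rv{\theta}$ is a definable predicate.

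\subsection{Quantifier elimination}

The next lemma is needed only to pass from formulae to theories.
In \cite[Section~3.5]{BY} it is obtained from a measure theoretic marriage theorem.
We argue by convexity instead, an idea which also underlies the convex realisation property of Ben Yaacov, Ibarlucía and Tsankov \cite{BIT}.

\begin{lem}
  \label{lem:QE}
  Let $\bar\rc$ and $\bar\rc'$ be finite tuples in two models of $T^R$.
  If $E\rv{\theta(\bar\rc)} = E\rv{\theta(\bar\rc')}$ for every $\cL_+$-formula $\theta$, then $\bar\rc$ and $\bar\rc'$ have the same type.
\end{lem}
\begin{proof}
  We may assume both models $\aleph_0$-saturated.
  An atomic $\cL^R$-formula is the distance between two terms, and so has the form $E\rv{\theta}$.
  By back-and-forth it suffices to find, for each $\rb$ of either sort, some $\rb'$ such that $\bar\rc\rb$ and $\bar\rc'\rb'$ again satisfy the hypothesis.
  By saturation it suffices to show that for any formulae $\theta_j(\bar x,y)$, $j < \ell$, the compact set
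  \[
    K = \overline{\bigl\{ \bigl( E\rv{\theta_j(\bar\rc,\rb)} \bigr)_{j<\ell} : \rb \text{ in the sort of } y \bigr\}} \subseteq \bR^\ell
  \]
  equals the corresponding set $K'$ for $\bar\rc'$.

  Given $\rb_0$ and $\rb_1$, partition $\Omega$ into finitely many events on each of which all the $\rv{\theta_j(\bar\rc,\rb_0)}$ and $\rv{\theta_j(\bar\rc,\rb_1)}$ are nearly constant.
  As $\mu$ is atomless, some event $A$ contains exactly half of each.
  Gluing $\rb_0$ on $A$ with $\rb_1$ off $A$, by Lemma~\ref{lem:Fibres}, we get a point of $K$ as close as we wish to the midpoint of those given by $\rb_0$ and $\rb_1$.
  Thus $K$ is convex, and so is $K'$.

  For $\lambda \in \bR^\ell$, Lemma~\ref{lem:Fibres}(iii), applied after rescaling into $[0,1]$, gives
  \[
    \max_{v \in K} \, \lambda \cdot v = E\rv{\textstyle\sup_y \sum_j \lambda_j \theta_j(\bar\rc,y)}.
  \]
  By hypothesis the right hand side is the same for $\bar\rc'$.
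  A compact convex set is determined by these maxima, so $K = K'$.
\end{proof}

\section{Preservation of stability}
\label{sec:Stability}

Let $x$ and $y$ now denote finite tuples.
As in \cite{BU}, a formula or definable predicate $\varphi(x,y)$ is \emph{$\varepsilon$-stable} in a theory if it has no infinite $\varepsilon$-ladder in any model, and \emph{stable} if this holds for all $\varepsilon > 0$.
A theory is \emph{stable} if all its formulae are.
By Ramsey's Theorem and compactness, $\varphi$ is $\varepsilon$-stable if and only if $|\varphi(a_1,b_0) - \varphi(a_0,b_1)| < \varepsilon$ for every indiscernible sequence $(a_i,b_i)_{i \in \bQ}$.

\begin{thm}
  \label{thm:Main}
  Let $T$ be a continuous theory.
  \begin{enumerate}
  \item If $\varphi(x,y)$ is $\varepsilon$-stable in $T$, then $E\rv{\varphi}$ is $\varepsilon$-stable in $T^R$.
    In particular, $E\rv{\varphi}$ is stable whenever $\varphi$ is.
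  \item If $T$ is stable, then $T^R$ is stable.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) By compactness there are $0 < \varepsilon' < \varepsilon$ and $k$ such that $\varphi$ has no $\varepsilon'$-ladder of length $k$ in any model of $T$.
  Let $(\ra_i,\rb_i)_{i \in \bQ}$ be indiscernible in a model of $T^R$, and let $X_{i,j} = \rv{\varphi(\ra_i,\rb_j)}$.
  The expectation of a continuous $[0,1]$-valued function of finitely many $X_{i,j}$ is a value of some predicate $E\rv{\psi}$, so $X$ is spreadable.
  By Lemma~\ref{lem:Fibres}(ii), a ladder in a sample of $X$ is a ladder for $\varphi$ in a model of $T$.
  Proposition~\ref{prp:Array} now gives
  \[
    \bigl| E\rv{\varphi(\ra_1,\rb_0)} - E\rv{\varphi(\ra_0,\rb_1)} \bigr| \leq \varepsilon' < \varepsilon.
  \]
  The same proof applies to an $\cL_+$-formula which is $\varepsilon$-stable in $T_+$.

  (ii) First, $T_+$ is stable.
  Indeed, along an indiscernible sequence the coordinates in the sort $[0,1]$ are constant.
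  Fixing the values of such variables in an $\cL_+$-formula leaves a uniform limit of $\cL$-formulae, since a quantifier over $[0,1]$ is a uniform limit of finite maxima or minima.

  Now let $\rc_i = (\ra_i,\rb_i)$, $i \in \bQ$, be an indiscernible sequence in a model of $T^R$, with coordinates in either sort.
  By (i), $E\rv{\theta(\rc_0,\rc_1)} = E\rv{\theta(\rc_1,\rc_0)}$ for every $\cL_+$-formula $\theta$.
  By Lemma~\ref{lem:QE}, $\rc_0\rc_1$ and $\rc_1\rc_0$ have the same type.
  Hence $\chi(\ra_0,\rb_1) = \chi(\ra_1,\rb_0)$ for every $\cL^R$-formula $\chi$, as required.
\end{proof}

We end with the statement for which a more direct argument is requested in \cite{BI}.
A formula is \emph{affine} if it uses only affine connectives, and $T_{\mathrm{aff}}$ consists of the inequalities between affine sentences which follow from $T$.
We use Ramsey's Theorem in the form given by Pestov \cite{Pestov}: every continuous action of $\operatorname{Aut}(\bQ,<)$, with the topology of point-wise convergence on the discrete set $\bQ$, on a non-empty compact Hausdorff space has a fixed point.

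\begin{cor}
  An affine formula $\varphi(x,y)$ which is $\varepsilon$-stable in $T$ is $\varepsilon$-stable in $T_{\mathrm{aff}}$.
\end{cor}
\begin{proof}
  Rescaling $\varphi$ and $\varepsilon$, we may assume that $\varphi$ takes values in $[0,1]$.
  Let $C \subseteq [0,1]^{\bQ \times \bQ}$ be the compact set of all arrays $\bigl(\varphi(a_i,b_j)\bigr)_{i,j}$ arising in models of $T$, and let $F$ be the array arising from an indiscernible sequence in a model of $T_{\mathrm{aff}}$.
  An affine inequality in finitely many coordinates which is valid on $C$ belongs, once universally quantified, to $T_{\mathrm{aff}}$, and so holds at $F$.
  Hence $F$ lies in the closed convex hull of $C$, and is the barycentre of a probability measure on $C$.
  The group $\operatorname{Aut}(\bQ,<)$ preserves $C$ and fixes $F$, so it acts continuously on the compact set of all such measures.
  Under a fixed measure the coordinate array is spreadable.
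  With $\varepsilon'$ and $k$ as in the previous proof, Proposition~\ref{prp:Array} gives $|F_{1,0} - F_{0,1}| \leq \varepsilon' < \varepsilon$.
\end{proof}

\end{document}
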